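\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[a4paper,margin=2.7cm]{geometry}
\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lm}[thm]{Lemma}
\newtheorem{specu}[thm]{Speculation}
\theoremstyle{definition}
\newtheorem{rmk}[thm]{Remark}

\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\PP}{\mathcal{P}}
\newcommand{\CC}{\mathcal{C}}
\newcommand{\PD}{\mathscr{P}(\Delta)}
\newcommand{\iv}[1]{[#1]_{\N}}
\newcommand{\set}[1]{\{#1\}}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}

\begin{document}

\title[Splitting and non-splitting Whittaker polynomials]{Descent classes of Weyl groups and the splitting problem for Whittaker polynomials}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
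Gao and Qiu listed sets of simple roots whose Whittaker polynomials split over $\Q$, and speculated that there are no others. We enlarge the list and disprove the speculation. In type $A$ some of the new examples come from Pell equations. We then prove a converse: in types $B$, $C$, $D$ and large rank, the enlarged list is complete among sets with a bounded number of connected components.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Let $G$ be a split, simply-connected, almost simple $p$-adic group with Weyl group $W$. We label the simple roots $\Delta=\set{\alpha_1,\dots,\alpha_r}$ as Bourbaki does, and identify $\alpha_i$ with $i$. For $S\subseteq\Delta$ put $S^*:=\Delta-S$, and let $W(S)$ be the parabolic subgroup attached to $S$. The set $\CC_S\subseteq W$ of elements with left descent set $S$ affords Solomon's representation \cite{Sol}
$$\sigma_S=\sum_{T\subseteq S}(-1)^{|S-T|}\,\mathrm{Ind}_{W(T^*)}^W\mathbf{1}.$$
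Let $d(w)$ be the dimension of the fixed space of $w$ in the reflection representation. The subject of this paper is the Whittaker polynomial
\begin{equation}\label{E:def}
\PP_{G,S}(X):=\frac1{|W|}\sum_{w\in W}\mathrm{Tr}(\sigma_S(w))\,X^{d(w)}\in\Q[X].
\end{equation}

The name comes from covering groups. The constituents $\pi_S$ of an exceptional unramified principal series of the $n$-fold cover of $G$ are indexed by the power set $\PD$. For oasitic $n$, the Whittaker dimension of $\pi_S$ is $\PP_{G,S}(n)$. This rests on \cite{Ga,GGK,Som} and is explained in \cite[\S3]{GQ}; we only need \eqref{E:def}. For $S=\emptyset$ and $S=\Delta$ the roots of $\PP_{G,S}$ are, up to sign, the exponents of $W$. Gao and Qiu \cite{GQ} therefore asked:
\begin{enumerate}
\item[$\bullet$] (Q0) For which $S$ are all roots of $\PP_{G,S}(X)$ rational?
\end{enumerate}

Write
$$S_j:=\set{1,\dots,j},\qquad T_j:=\set{2,\dots,j},\qquad U_j:=S_j\cup\set{j+2}.$$
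Using two-sided cells and the work of Gyoja--Nishiyama--Shimura \cite{GNS}, Gao and Qiu showed \cite[Theorem 1.2]{GQ} that $\PP_{G,S}$ splits over $\Q$ when $S$ or $S^*$ lies in the family $\PD_\flat$ of Table \ref{T:list}. In \cite[\S4.5]{GQ} they speculated that this condition is also necessary. We know of no later work on the question.

\begin{table}[ht]
\caption{The families $\PD_\flat\subseteq\PD_\natural$}\label{T:list}
\renewcommand{\arraystretch}{1.3}
\begin{tabular}{|c|c|c|}
\hline
type & $\PD_\flat$ & further members of $\PD_\natural$\\
\hline\hline
$A_r$ & $S_j\ (0\le j\le r)$, $T_j\ (2\le j<r)$ & $\set{j,\dots,r-1}\ (3\le j<r)$\\ \hline
$B_r,C_r\ (r\ge3)$ & $S_0,S_1,S_2,S_3$ & $\set2$\\ \hline
$D_r$, $G_2$ & $S_0,S_1$ & none\\ \hline
$F_4$, $E_6$ & $S_0$ & $\set1,\set r$\\ \hline
$E_7,E_8$ & $S_0$ & none\\ \hline
\end{tabular}
\end{table}

\subsection{Main result}
Our first result extends the theorem of Gao--Qiu and refutes their speculation.

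\begin{thm}[Theorem \ref{T:split}]
The polynomial $\PP_{G,S}$ splits over $\Q$ if $S$ or $S^*$ lies in $\PD_\natural$. In type $A_r$, for $1\le b\le r-3$, the polynomial $\PP_{G,U_b}$ splits if and only if
$$(r+2)^3-(r+1)(r-2b-2)^2$$
is a square. If $4b+9$ is not a square, this happens for infinitely many $r$.
\end{thm}

The type $A$ additions in Table \ref{T:list} are only the mirror images of the $T_j$. The sets $U_b$, and the set $\set2$ in types $B_r,C_r$, do not arise from $\PD_\flat$ by any symmetry. Most of the paper is devoted to the following converse.

\begin{thm}[Theorem \ref{T:main}]\label{T:main0}
For every $N$ there is $r_0(N)$ with the following property. Let $G$ be of type $B_r$, $C_r$ or $D_r$ with $r\ge r_0(N)$, and let $S$ have at most $N$ connected components in the Dynkin diagram. Then $\PP_{G,S}$ splits over $\Q$ if and only if $S$ or $S^*$ lies in $\PD_\natural$.
\end{thm}

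So in this range the speculation is true in type $D$, and in types $B$, $C$ it misses exactly $\set2$ and its complement. By the Pell families, Theorem \ref{T:main0} is false in type $A$. For type $A$, and for unrestricted $S$, we prove the following.

\begin{thm}[Theorems \ref{T:fixed} and \ref{T:rare}]
\begin{enumerate}
\item[(i)] Let $S$ be a fixed finite set, different from all $S_j$ and $T_j$. The ranks $r$ for which $\PP_{\SL_{r+1},S}$ splits have density zero.
\item[(ii)] In every classical type, $\PP_{G,S}$ splits for at most $2^{r/2+o(r)}$ of the $2^r$ sets $S$.
\end{enumerate}
\end{thm}

We do not use cells. The proof of Theorem \ref{T:main0} has two steps.
\begin{enumerate}
\item[(S1)] For fixed $S$, the roots of $\PP_{G,S}$ move on an algebraic curve as $r$ varies. In \S\ref{S:fixed} we apply the theorems of Runge and Siegel to this curve. This is a standard approach to one-parameter families, see \cite{Mul,HW}. The work lies in controlling the curve for every $S$.
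\item[(S2)] In \S\ref{S:main} we let $S$ vary. We find the limiting distribution of the roots, and show that it is incompatible with the values of $\PP_{G,S}$ at even integers.
\end{enumerate}
This does not settle (Q0) completely. We have not removed the bound on the number of components, and the proof gives no explicit $r_0(N)$; see \S\ref{SS:spec}.

We write $\iv{x,y}:=[x,y]\cap\Z_{\ge0}$ and $(x)_j:=x(x-1)\cdots(x-j+1)$. A \emph{run} of a set of integers is a maximal subset of consecutive integers. Types $B_r$ and $C_r$ give the same polynomials, so we only mention $B_r$.

\section{Formulas for $\PP_{G,S}(X)$}

\subsection{Arbitrary type}
Put $L_S:=(-1)^{|S|}\PP_{G,S}$, and let $E(J)$ be the multiset of exponents of $W(J)$. Frobenius reciprocity and the Shephard--Todd formula \cite{ST} give
\begin{equation}\label{E:L1}
L_S(X)=\sum_{T\subseteq S}\frac{(-X)^{|T|}}{|W(T^*)|}\prod_{e\in E(T^*)}(X+e).
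\end{equation}
Thus $|W|\,\PP_{G,S}\in\Z[X]$. It has degree $r$ and leading coefficient $|\CC_S|\le[W:W(S^*)]$. Since $\sigma_{S^*}$ is the sign twist of $\sigma_S$, we also have (cf. \cite[\S3.3]{GQ})
\begin{equation}\label{E:L2}
L_S(X)=L_{S^*}(-X)=\sum_{J\supseteq S}\frac{X^{r-|J|}}{|W(J)|}\prod_{e\in E(J)}(e-X).
\end{equation}
In particular splitting is unaffected by $S\mapsto S^*$, and $L_S(1)=0$ if $S\ne\emptyset$.

\begin{lm}\label{L:pos}
For $-1<x<1$ one has $L_S(x)\ge|W|^{-1}\prod_{e\in E(\Delta)}(e-|x|)>0$. The first inequality is an equality at $x=0$.
\end{lm}
\begin{proof}
All terms of \eqref{E:L1} are nonnegative on $(-1,0]$, and all terms of \eqref{E:L2} on $[0,1)$. Keep the term $T=\emptyset$, respectively $J=\Delta$.
\end{proof}

\subsection{Classical types}
We view $\alpha_i$ as the linear form $y_i-y_{i+1}$, except that $\alpha_r=y_r$ in type $B_r$ and $\alpha_r=y_{r-1}+y_r$ in type $D_r$. Given $S$ and $t\ge1$, put
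$$F_t(X):=X\cdot\PP_{\SL_t,\,S\cap\iv{1,t-1}}(X),$$
a polynomial of degree $t$ (with $F_1=X$). Part (i) of the next lemma is the classical description of a ribbon Schur function at $(1^n)$.

\begin{lm}\label{L:count}
Let $n$ be a positive integer.
\begin{enumerate}
\item[(i)] $F_t(n)$ is the number of $y\in\set{1,\dots,n}^t$ such that, for $i<t$, one has $y_i<y_{i+1}$ exactly when $i\in S$. With $i\notin S$ in place of $i\in S$, the number is $(-1)^tF_t(-n)$.
\item[(ii)] In types $B_r,D_r$ and for $n=2k+1$, the value $\PP_{G,S}(n)$ is the number of $y\in\set{-k,\dots,k}^r$ with $\set{i:\alpha_i(y)<0}=S$.
\end{enumerate}
\end{lm}
\begin{proof}
In (ii), an element $w$ fixes $n^{d(w)}$ points. So $|W(J)|^{-1}\sum_{w\in W(J)}n^{d(w)}$ is the number of $W(J)$-orbits, that is, the number of points with $\alpha_i(y)\ge0$ for all $i\in J$. Now apply inclusion--exclusion. The same argument proves the first half of (i), and \eqref{E:L2} gives the second.
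\end{proof}

From now on $k:=(X-1)/2$ and $g_j(X):=\binom{k+j}{j}$. The polynomial $L_\emptyset$ in rank $j$ is
$$\gamma_j=\frac1X\binom{X+j}{j+1},\qquad \gamma_j=g_j,\qquad \gamma_j=2g_j-g_{j-1}=\frac{X+j-1}{j}\,g_{j-1}$$
in types $A$, $B$, $D$ respectively. Put $v_0:=1$, $v_t:=(-1)^{|S\cap\iv{1,t}|}F_t$ for $t\in S$, and $v_t:=0$ for the other $t$. These polynomials do not depend on $r$ or on the type. Let $m:=\max S$, and assume $m\le r-2$ in type $D_r$. Grouping \eqref{E:L1} according to $t=\max T$ gives
\begin{equation}\label{E:v}
L_S=\sum_{t=0}^m v_t\,\gamma_{r-t}.
\end{equation}
For $t\ge1$ we have $v_t(0)=0$, and by Lemma \ref{L:count} (i),
\begin{equation}\label{E:van}
v_t(-n)=0\quad\text{if $\iv{1,t-1}-S$ contains $n$ consecutive integers.}
\end{equation}

\begin{lm}\label{L:flip}
In type $B_r$ or $D_r$, let $S$ be any set containing $\iv{s+1,s+n}$, where $n\ge1$ and $s+n\le r-2$. Then, for suitable signs,
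$$L_S(n)=\gamma_r(-n)+\sum_{t\in\iv{1,s}-S}\pm F_t(n)\,\gamma_{r-t}(-n).$$
\end{lm}
\begin{proof}
Suppose $J\supseteq S$ omits a node larger than $s$. The component of $J$ containing $s+1$ is then of type $A_l$ with $l\ge n$, so $n\in E(J)$. Hence \eqref{E:L2} gives $L_S(n)=L_{S\cup\iv{s+1,r}}(n)=L_{\iv{1,s}-S}(-n)$. Apply \eqref{E:v} to $\iv{1,s}-S$ and use Lemma \ref{L:count} (i).
\end{proof}

\section{New splitting polynomials}

\begin{thm}\label{T:split}
\begin{enumerate}
\item[(i)] If $S$ or $S^*$ lies in $\PD_\natural$, then $\PP_{G,S}$ splits over $\Q$.
\item[(ii)] In type $A_r$ and for $1\le b\le r-3$, the polynomial $\PP_{G,U_b}$ is a constant multiple of
$$\big((r+2)X^2+(r-2b-2)X-(r-b)(b+2)\big)\prod_{i=1}^b(X-i)\prod_{i=1}^{r-b-2}(X+i).$$
It splits if and only if $(r+2)^3-(r+1)(r-2b-2)^2$ is a square. If $4b+9$ is not a square, this happens for infinitely many $r$.
\end{enumerate}
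\end{thm}
\begin{proof}
(i) It suffices to find $r-1$ rational roots for each nonempty $S\in\PD_\natural$. Let $b$ and $a$ be the largest lengths of a run of $S$ and of $S^*$. In type $A_r$, Lemma \ref{L:count} gives the roots $1,\dots,b$ and $-1,\dots,-a$, and $a+b\ge r-1$. In type $B_r$ there is a factor $g_{r-m}$ by \eqref{E:v}, and the positive odd integers up to $b$ are roots by Lemma \ref{L:count}. In type $D_r$ there is a factor $(X-1)g_{r-2}$. In types $G_2,F_4,E_6$ we have the root $1$, and the two terms of \eqref{E:L1} share the factors $X+e$ for $e$ in $\set1$, $\set{1,5}$, $\set{1,4,5,7}$ respectively.

(ii) The roots found above and the value at $0$ in Lemma \ref{L:pos} give the hook formula
\begin{equation}\label{E:hook}
H_{a,b}:=X\cdot\PP_{\SL_{a+b+1},S_b}=\frac{\prod_{i=-b}^a(X+i)}{(a+b+1)\,a!\,b!}.
\end{equation}
Put $a=r-b-2$, $A=a+2$ and $B=b+2$. Dropping the condition at the node $b+1$ in Lemma \ref{L:count} (i) gives $X\PP_{G,U_b}=H_{0,b}H_{a,1}-H_{a,b+2}$. Up to a constant, this is $\prod_{i=-b}^a(X+i)$ times
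\begin{multline*}
B(A+B-1)X(X-1)-A(X-B+1)(X-B)\\=(B-1)\big((A+B)X^2+(A-B)X-AB\big).
\end{multline*}
The last quadratic has discriminant $\delta=(A-B)^2+4AB(A+B)$, which is the number in the statement. With $D=4B+1=4b+9$ we have
$$(DA+2B^2-B)^2-D\delta=(2B^2-B)^2-DB^2.$$
If $D$ is not a square, let $u>1$ be a unit of norm one in $\Z[\sqrt D]$, and write
$$(2B^2-B+B\sqrt D)\,u^{2j}=Z_j+Y_j\sqrt D.$$
Then $Z_j\equiv2B^2-B \pmod D$ and $Z_j\to\infty$. For $A=(Z_j-2B^2+B)/D$ we get $\delta=Y_j^2$.
\end{proof}

\begin{rmk}\label{R:spor}
In type $B_r$, formula \eqref{E:v} gives
$$\PP_{G,\set2}=\frac{(X-1)\big((2r^2-2r-1)X+(2r-1)(2r-3)\big)}{2^r\,r!}\prod_{i=1}^{r-2}(X+2i-1).$$
For $A_6$ and $S=\set{1,3}$, the quadratic in (ii) is $(4X-5)(2X+3)$. The speculation also fails in type $D$: for $D_7$, formula \eqref{E:L1} gives
$$2^6\,7!\cdot\PP_{G,\set7}=21(X-1)(X+1)(X+3)^2(X+5)(X+6)(3X+11).$$
So a lower bound on $r$ is needed in Theorem \ref{T:main0}, even for $N=1$.
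\end{rmk}

\section{Fixed $S$ and varying rank}\label{S:fixed}

The goal of this section is step (S1).

\begin{thm}\label{T:fixed}
Fix a finite set $S$ of positive integers.
\begin{enumerate}
\item[(i)] If $\PP_{G,S}$ splits in type $B_r$ for infinitely many $r$, then $S\in\set{S_0,S_1,S_2,S_3,\set2}$.
\item[(ii)] If $\PP_{G,S}$ splits in type $D_r$ for infinitely many $r$, then $S\in\set{S_0,S_1}$.
\item[(iii)] If $\PP_{G,S}$ splits in type $A_r$ for a set of $r$ of positive upper density, then $S$ is some $S_j$ or $T_j$.
\end{enumerate}
\end{thm}

We assume $S\ne\emptyset$, and use throughout this section the notation
$$p:=\min S,\qquad m:=\max S,\qquad s:=\max\set{j\ge0:S_j\subseteq S},\qquad\theta:=\sum_{i=0}^{p-1}\frac1{m-i}.$$

\subsection{The theorems of Runge and Siegel}
Let $Y$ be a nonconstant function on a smooth projective geometrically irreducible curve over $\Q$, and suppose that $Y$ takes integer values at infinitely many rational points. By Runge's theorem, the poles of $Y$ are conjugate over $\Q$. By Siegel's theorem, the curve has genus zero and $Y$ has at most two distinct poles. See \cite[\S7.3 and \S9.6]{BG}.

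The \emph{top coefficient} of a polynomial in $\Q[X,Y]$ will mean the coefficient of its highest power of $Y$.

\begin{lm}\label{L:RS}
Let $Q\in\Q[X,Y]$ be nonzero, with $Q(X,r)$ split over $\Q$ for infinitely many integers $r$. Let $K$ be its splitting field over $\Q(Y)$.
\begin{enumerate}
\item[(i)] Every root of $Q$ in $\Q((1/Y))$ lies in $\Q(Y)$.
\item[(ii)] If the top coefficient of an irreducible factor $C$ of $Q$ vanishes at $n\in\Q$, then it is a constant multiple of $(X-n)^{\deg_XC}$.
\item[(iii)] The extension $K/\Q(Y)$ has at most two branch points in $\mathbb C$.
\end{enumerate}
\end{lm}
\begin{proof}
For all but finitely many of the given $r$, the places of $K$ above $Y=r$ have residue field $\Q$. So both theorems apply to $K$ and to its subfields $\Q(Y,\rho)$, where $\rho$ is a root of $Q$. By Runge's theorem, $\Q(Y,\rho)$ has a single place above $Y=\infty$. In (i) this place is rational and unramified, so $\Q(Y,\rho)=\Q(Y)$. In (ii) one root of $C$ tends to $n$ as $Y\to\infty$, hence all do.

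For (iii), let $d=[K:\Q(Y)]$. By Siegel's theorem and the Riemann--Hurwitz formula, the total ramification is $2d-2$, of which at least $d-2$ lies above $\infty$. The extension is Galois, so every other branch point contributes at least $d/2$.
\end{proof}

\subsection{Type $B_r$ and $C_r$}
By \eqref{E:v} we have $L_S=g_{r-m}\,Q(X,r)/(r)_m$, where
$$Q(X,Y):=\sum_{t=0}^m v_t(X)\,(Y)_t\,(k+Y-t)_{m-t}.$$
This has degree $m$ in each variable. Its top coefficient $V:=\sum_tv_t$ also has degree $m$. For $j\in\iv{0,m}$, formula \eqref{E:v} in rank $j$ gives
\begin{equation}\label{E:row}
Q(X,j)=j!\,(k)_{m-j}\,L^{B_j}_{S\cap\iv{1,j}}(X).
\end{equation}
In particular $Q(X,0)=(k)_m$. We claim that
\begin{equation}\label{E:col}
\begin{gathered}
Q(0,Y)=(Y-\tfrac12)_m,\qquad Q(-1,Y)=(Y)_{m+1}\sum_{i=0}^s\frac1{Y-i},\\
\frac{Q(X,Y)}{1-X}\Big|_{X=1}=(Y)_m\Big(\theta-\sum_{i=0}^{p-1}\frac1{2(Y-i)}\Big).
\end{gathered}
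\end{equation}
The first formula is clear. The second holds because $v_t(-1)$ is $1$ for $t\le s$ and $0$ for $t>s$. For the third, take $Y=r>m$ and use \eqref{E:L2}. Every component of $J$ supplies one factor $1-X$, so only the intervals $J=\iv{i+1,j}$ with $i<p$ and $j\ge m$ contribute to $L_S/(1-X)$ at $X=1$. The contribution is $1/((j-i)(j-i+1))$ if $j<r$, and $1/(2(r-i))$ if $j=r$. The sum over $j$ is $\frac1{m-i}-\frac1{2(r-i)}$, as required.

Assume now that $Q(X,r)$ splits for infinitely many positive integers $r$.

Let $-1<x<1$. By \eqref{E:row} and Lemma \ref{L:pos}, the sign of $Q(x,j)$ is $(-1)^{m-j}$. Hence $V(x)\ne0$, and the roots of $Q(x,Y)$ are analytic functions
$$y_t(x)\in(t-1,t),\qquad 1\le t\le m.$$
By \eqref{E:col} they extend continuously to $[-1,1]$, and $y_t(0)=t-\frac12$. Call $t\in\iv{p,m}$ \emph{turning} if
\begin{equation}\label{E:turn}
2t-1\ge s\qquad\text{and}\qquad\sum_{i=0}^{p-1}\frac1{2t-1-2i}\ge\theta.
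\end{equation}

\begin{lm}\label{L:turn}
Suppose $S\ne S_m$. Then at most one $t$ is turning, and none is if $K=\Q(Y)$.
\end{lm}
\begin{proof}
If $t>s$, then $y_t(-1)=t$. If $t\le s$, then $y_t(-1)$ is the zero of $\sum_{i\le s}1/(Y-i)$ in $(t-1,t)$, where this function decreases. In both cases $y_t(-1)-(t-\frac12)$ has the sign of $2t-1-s$.

The numbers $y_1(1),\dots,y_m(1)$ consist of one point in each of $(0,1),\dots,(p-2,p-1)$, the integers $p,\dots,m-1$, and the solution $y^*>p-1$ of $\sum_{i<p}1/(2(y^*-i))=\theta$. The second condition in \eqref{E:turn} says $y^*\ge t-\frac12$, and so implies $y_t(1)\ge t-\frac12$.

Thus, for turning $t$, we have $y_t(\pm1)\ge y_t(0)$, and $y_t$ attains its minimum $c_t\in(t-1,t)$ inside $(-1,1)$. It is not constant: otherwise $2t-1=s$, so $p=1$ and $t-\frac12=y^*=m/2$, which gives $S=S_m$. Therefore $c_t$ is a branch point of $K$, and $Q(X,y)$ has non-real roots for $y$ slightly less than $c_t$.

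On the other hand $Q(X,0)$ has $m$ distinct real roots. Along an interval without branch points the roots are meromorphic functions of $y$, so they stay real. Hence there is also a branch point in $(0,c_t)$. Two turning indices would give three branch points, against Lemma \ref{L:RS} (iii).
\end{proof}

\begin{proof}[Proof of Theorem \ref{T:fixed} (i) when $p=1$]
Here $t$ is turning if and only if $s\le2t-1\le m$. If $S\ne S_m$ then $m\ge s+2$. So by Lemma \ref{L:turn}, either $S=S_s$, or $S=U_s$ with $s$ even.

Let $q=\lfloor s/2\rfloor$ and $1\le i\le q$. Lemma \ref{L:flip} gives $L_S(2i)=g_r(-2i)$ for large $r$. For a fixed even integer $x$ we have $|g_j(x)|\asymp j^{(x-1)/2}$. It follows that
$$\deg Q(2i,Y)=m-2i.$$
So the irreducible factors of $Q$ whose top coefficient vanishes at $2i$ have total $Y$-degree at least $2i$. By Lemma \ref{L:RS} (ii), no factor serves two values of $i$. Hence $q(q+1)\le m$. This leaves $S_1,S_2,S_3,U_2$ and $U_4$. For $S=U_s$, formula \eqref{E:hook} gives
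$$V=\Big(1-\frac{X(X+1)}{s+2}\Big)\prod_{i=1}^s\Big(1-\frac Xi\Big).$$

If $s=4$, then $q(q+1)=m$, so the factors just considered exhaust the $Y$-degree. As $V(-3)=0$, this forces $X+3$ to divide $Q$. That contradicts $Q(X,0)=(k)_m$.

If $s=2$, then $2$ is a simple root of $V$. So $Q$ has a factor
$$C=(X-2)Y^f+c(X)Y^{f-1}+\cdots$$
which is linear in $X$, with $\deg C(2,Y)=f-2$. Then $c(2)=0$, and the sum of the roots of $C(x,Y)$ does not depend on $x$. This sum is $\sum_{t\in I}y_t(x)$ for a nonempty set $I$. At $x=-1,0,1$ the vector $(y_1,\dots,y_4)$ equals
$$\big(1-\tfrac1{\sqrt3},\,1+\tfrac1{\sqrt3},\,3,\,4\big),\qquad\big(\tfrac12,\tfrac32,\tfrac52,\tfrac72\big),\qquad(1,2,2,3).$$
The first two force $I=\set{1,2}$, and the third then gives a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T:fixed} (i) when $p\ge2$]
Put $\omega_p=\frac13+\frac15+\dots+\frac1{2p+1}$. If $\theta\le\omega_p$, then $m>p$ and both $p$ and $p+1$ are turning. So $\theta>\omega_p$. This means
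\begin{equation}\label{E:left}
m\le p+2\ \text{ if }p\le4,\qquad\theta>\omega_5>0.87\ \text{ if }p\ge5.
\end{equation}
Also $V=\lim_{r\to\infty}r^{-m}Q(X,r)$ has only real roots, and none lies in $(-1,1)$. Write $V=(1-X)\prod_i(1+\tau_iX)$ with $|\tau_i|\le1$.

Suppose $p\ge3$. Then $V(-1)=V(-2)=1$ by \eqref{E:van}, and $\prod(1+\tau_i)=\theta$ by \eqref{E:col}. Thus
$$\prod_i\frac{1-2\tau_i}{(1-\tau_i)^2}=\frac43,\qquad\theta=2\prod_i(1-\tau_i^2).$$
A factor of the first product lies in $[0,1]$ if $\tau_i\le\frac12$, and is negative otherwise. So the number of $\tau_i>\frac12$ is even and positive. We claim that
$$\Pi:=\prod_{\tau_i>1/2}(1-\tau_i^2)<0.432.$$
If there are at least four factors, then $\Pi\le(3/4)^4$. If there are two, say $\tau_1,\tau_2$, put $u_i=1-\tau_i$ and $u=\sqrt{u_1u_2}$. Then $u^4\le(1-2u_1)(1-2u_2)\le(1-2u)^2$, so $u\le\sqrt2-1$. Hence $\Pi\le u^2(2-u)^2\le(4\sqrt2-5)^2<0.432$.

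Therefore $\theta<0.864$. By \eqref{E:left}, only $p=3$, $m=5$, $\theta=47/60$ remains. For $S=\set{3,4,5}$ and $\set{3,5}$, Lemma \ref{L:count} gives $V(2)=1-4+3$ and $V(2)=1-4+6$. In both cases $V/(1-X)$ has a root in $(1,2]$, so some $\tau_i\le-\frac12$. Then $\theta\le\frac32\Pi<47/60$, a contradiction.

Finally let $p=2$ and $S\ne\set2$. By \eqref{E:left} there are three cases:
\begin{align*}
S=\set{2,4}:&\quad 24V=(X-1)(5X^3+11X^2-6X-24),\\
S=\set{2,3}:&\quad 6V=(1-X)(2-X)(3+2X),\\
S=\set{2,3,4}:&\quad 24V=(1-X)(2-X)(3-X)(4+3X).
\end{align*}
The cubic in the first case has discriminant $-109788$, so $V$ has non-real roots. In the other two cases $V$ has $m$ simple rational roots. By Hensel's lemma and Lemma \ref{L:RS} (i), we get $K=\Q(Y)$. But $t=2$ is turning, against Lemma \ref{L:turn}.
\end{proof}

\subsection{Type $D_r$}
Here $L_S=g_{r-m-1}\,\widetilde Q(X,r)/(r)_{m+1}$, where
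\begin{align*}
\widetilde Q(X,Y)&=2(k+Y-m)\,Q(X,Y)-Y\,Q(X,Y-1)\\
&=\sum_{t=0}^mv_t(X)\,(Y)_t\,(X+Y-t-1)\,(k+Y-t-1)_{m-t}.
\end{align*}
Table \ref{T:D} lists some specializations of $\widetilde Q/(1-X)$. The last row comes from $L_S(2)=\gamma_r(-2)$, and the other rows from \eqref{E:col}.

\begin{table}[ht]
\caption{$\widetilde Q/(1-X)$ at $X=j$, up to a nonzero constant}\label{T:D}
\renewcommand{\arraystretch}{1.4}
\begin{tabular}{|c|c|c|}
\hline
$j$ & $s$ & polynomial in $Y$\\ \hline\hline
$0$ & any & $(Y-1)\,(Y-\frac32)_m$\\ \hline
$-1$ & $0$ & $(Y-2)\,(Y-2)_m$\\ \hline
$-1$ & $1$ & $(2Y^2-7Y+4)\,(Y-3)_{m-1}$\\ \hline
$1$ & $0$ & $(Y)_{m+1}\big(1-\frac1{2\theta}\sum_{i<p}(\frac2{Y-i}-\frac1{Y-i-1})\big)$\\ \hline
$1$ & $\ge1$ & $(2Y^2-(m+2)Y+2m)\,(Y-2)_{m-1}$\\ \hline
$2$ & $\ge2$ & $(Y-3)\,(Y-\frac52)_{m-2}$\\ \hline
\end{tabular}
\end{table}

\begin{proof}[Proof of Theorem \ref{T:fixed} (ii)]
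The expression $Y^{-2m}\widetilde Q(Z-Y,Y)$ is a polynomial in $Z$ and $1/Y$. At $1/Y=0$ only the term $t=m$ survives, and it gives a nonzero multiple of $Z-m-1$. So $\widetilde Q$ has a root $X=-Y+m+1+O(1/Y)$ in $\Q((1/Y))$. By Lemma \ref{L:RS} (i) this root is $-A_0/C$, where $A_0,C\in\Q[Y]$ are coprime and monic, of degrees $f$ and $f-1$. Then $A_0+XC$ divides $\widetilde Q/(1-X)$. Hence $A_j:=A_0+jC$ divides the corresponding entry of Table \ref{T:D}. The first row shows $A_0\ne Y-m-1$, so $f\ge2$.

We now argue $2$-adically, with $j\in\set{-1,0,1}$ if $s\le1$ and $j\in\set{0,1,2}$ if $s\ge2$. If $s=0$, then $\theta$ is a sum of reciprocals of at least two consecutive integers. Thus $1/(2\theta)\in\Z_2$, and all roots in the fourth row are integral. So in all cases, every root of $A_j$ in $\overline\Q_2$ either lies in $\frac12+\Z_2$ or is integral. Let $n_j$ and $n_j'$ be the numbers of roots of these two kinds.

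The sum of the roots of $A_j$ lies in $\frac{n_j}2+\Z_2$, and modulo $\Z$ it does not depend on $j$. So the $n_j$ have the same parity, and so do the $n_j'$. By Gauss's lemma, the largest $2$-adic absolute value of a coefficient is $2^{n_j}$ for $A_j(Y)$, and $2^{n_j'}$ for $A_j(Y+\frac12)$. The relation $2A_j=A_{j-1}+A_{j+1}$ and parity now give
$$n_0\le\max(n_{-1},n_1)\ \text{ if }s\le1,\qquad n_1'\le\max(n_0',n_2')\ \text{ if }s\ge2.$$
If $s=0$, we get $n_0=0$ and $f=n_0'\le1$, a contradiction. If $s=1$, the table gives $n_0,n_0'\le1$. If $s\ge2$, it gives $n_1,n_1'\le1$. In both cases $f=2$, and $n_j=n_j'=1$ for all three $j$.

It follows that $A_0=(Y-1)(Y-t-\frac12)$ for an integer $t$. From $A_0/C=Y-m-1+O(1/Y)$ we get $C=Y+m-t-\frac12$, so $A_1=Y^2-(t+\frac12)Y+m$. The non-integral root of $A_1$ is a root of $2Y^2-(m+2)Y+2m$. Hence $m=2t-1$.

If $s\ge2$, the integral root of $A_2$ must be $3$, whereas $A_2(3)=8$. So $s=1$. Then $A_{-1}=Y^2-(t+\frac52)Y+2$ shares a root with $2Y^2-7Y+4$. Thus $t=1$, $m=1$ and $S=S_1$.
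\end{proof}

\subsection{Type $A_r$}
Here $XL_S=\binom{X+r-m}{r+1-m}\,\widehat Q(X,r+1)/(r+1)_m$, where
$$\widehat Q(X,Y):=\sum_{t=0}^mv_t(X)\,(Y)_t\,(X+Y-t-1)_{m-t}$$
has degree $m$ in each variable.

\begin{proof}[Proof of Theorem \ref{T:fixed} (iii)]
By Hilbert's irreducibility theorem \cite[Chapter 9]{Ser}, an irreducible polynomial over $\Q(Y)$ stays irreducible at all integers $Y$ outside a set of density zero. So every irreducible factor of $\widehat Q$ has $X$-degree at most one.

For $j\in S$, formula \eqref{E:v} in rank $j-1$ gives $\sum_{t<j}v_t\binom{X+j-t-1}{j-t}=-v_j$. Hence $\widehat Q(X,j)=0$, that is, $Y-j$ divides $\widehat Q$. Let $b$ be the largest length of a run of $S$. The factors free of $Y$ divide $\widehat Q(X,0)=(X-1)_m$. There are at most $b$ of them, since $\PP_{G,S}(n)>0$ for integers $n>b$ by Lemma \ref{L:count}. So at least $m-b$ factors involve both variables, and their total $Y$-degree is at most $m-|S|\le m-b$.

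Equality must hold throughout. Thus $S=\iv{p,m}$, and these $p-1$ factors define graphs $Y=\phi(X)$ of M\"obius transformations. For $n\in\iv{0,p-1}$ we have $\widehat Q(-n,Y)=(Y-n-1)_m$ by \eqref{E:van}. So the values $\phi(-n)$ are the elements of $\iv{n+1,n+m}-S$.

Suppose $p\ge3$. Take $\phi$ with $\phi(-1)=m+1$, and put $j=\phi(0)\in\iv{1,p-1}$. Since $X(Y-j)$ divides $\widehat Q-(X+Y-1)_m$, we have $\phi'(0)=-1$. So $\phi(X)=j-X/(1+cX)$ for some $c$. From $1/(1-c)=m+1-j\ge2$ we get $c\ge\frac12$. Then $\phi(1-p)$ is infinite or less than $j$. But it lies in $\iv{m+1,m+p-1}$. Hence $p\le2$.
\end{proof}

\section{Non-splitting of $\PP_{G,S}(X)$ in large rank}\label{S:main}

We now carry out step (S2).

\begin{thm}\label{T:main}
Fix $N$. In types $B_r,C_r,D_r$ there are only finitely many pairs $(r,S)$ such that $S$ has at most $N$ components, $\PP_{G,S}$ splits over $\Q$, and neither $S$ nor $S^*$ lies in $\PD_\natural$.
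\end{thm}

Suppose there is an infinite sequence of such pairs, all of one type. All limits below are taken along this sequence. Replacing $S$ by $S^*$ where necessary, and passing to a subsequence, we are in one of two situations. As before, $m=\max S$.
\begin{enumerate}
\item[(a)] The type is $B_r$ and $m\le r-1$, or the type is $D_r$ and $m\le r-2$.
\item[(b)] The type is $D_r$, the set $S$ contains exactly one of $r-1,r$, and $|S|\ge r/2$.
\end{enumerate}
Then $m\to\infty$, by Theorem \ref{T:fixed} in situation (a) and trivially in (b). No upper bound on $r/m$ is assumed.

Let $a_i$ and $b_i$ be the lengths of the successive runs of $\iv{1,m}-S$ and of $S$. Their number is bounded. So we may assume that it is constant, and that $a_i/m\to\bar a_i$ and $b_i/m\to\bar b_i$. Let $\mu$ be the sum of the Lebesgue measures on the intervals $[-\bar a_i,0]$ and $[0,\bar b_i]$. It has mass one. Put
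$$\Phi(\xi):=\int\log\Big|1-\frac\xi u\Big|\,d\mu(u),\qquad M(X):=\prod_i\binom{X+a_i}{a_i}\prod_i\binom X{b_i}.$$
The function $\Phi$ is continuous on $\R$. By Stirling's formula,
\begin{equation}\label{E:Stir}
\tfrac1m\log M(n)\to\Phi(\xi)\quad\text{for integers $n\ge\max b_i$ with $n/m\to\xi$.}
\end{equation}
Finally put
$$h:=\max(r-m-1,0),\qquad R:=\PP_{G,S}/g_h.$$
By \eqref{E:v}, $R$ is a polynomial. Its degree is $m$ or $m+1$, and its roots $\rho$ are rational.

\subsection{The distribution of the roots}

\begin{lm}\label{L:size}
If $n$ is odd and $n/m\to\xi\ge4$, then $\frac1m\log R(n)\to\Phi(\xi)$.
\end{lm}
\begin{proof}
We count the points $y$ of Lemma \ref{L:count} (ii), with $n=2k+1$. Such a point is weakly decreasing on each run of $\iv{1,m}-S$, and strictly increasing on each run of $S$. So there are at most $M(n)$ choices for $y_1,\dots,y_m$. For the other coordinates there are $\gamma_{r-m}(n)\le2n\,g_h(n)$ choices in situation (a), and at most $n$ in (b). Thus $R(n)\le2nM(n)$.

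For a lower bound in situation (a), put $y_i=k$ at the first node of each run of $S^*$, and $y_i=-k$ at the first node of each run of $S$. Fill the rest of each run in $\iv{1,m}$ monotonically with values of absolute value less than $k$. Choose $k\ge y_{m+2}\ge\dots\ge y_r\ge0$ in one of $g_h(n)$ ways. In situation (b), fill $y_1,\dots,y_{r-2}$ in the same manner with $k-1$ in place of $k$. Then take $y_{r-1}=\pm(k-1)$ and $y_r=\pm k$ with suitable signs. In both situations we get $R(n)\ge m^{-O(1)}M(n)$. Now apply \eqref{E:Stir}.
\end{proof}

\begin{lm}\label{L:mu}
All roots of $R$ are at most $2m+1$. The measures $\mu_m:=\frac1m\sum_\rho\delta_{\rho/m}$ converge weakly to $\mu$.
\end{lm}
\begin{proof}
We use the usual decomposition into half-open chambers (cf. \cite[\S3.15]{Sta}). Group the points $y$ according to which positive roots of $B_r$ are negative at $y$. After a signed permutation, each class is given by $0\le z_1\le\dots\le z_r$ with some number $d$ of the inequalities strict. So Lemma \ref{L:count} gives
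$$\PP_{G,S}=\sum_{d=0}^rc_d\binom{k+r-d}{r},\qquad c_d\ge0.$$
If $h\ge1$, this vanishes at $k=-h$. There the binomial coefficient is zero for $d\le r-h$, and has sign $(-1)^r$ for larger $d$. So in all cases $c_d=0$ for $d>r-h$. As $r-h\le m+1$, the polynomial is positive for real $k>m$.

Thus the $\mu_m$ live on the compact interval $[-\infty,3]$. Let $\mu'$ be a limit point. For $\xi>4$, Lemma \ref{L:size} gives
$$\int\log\frac{\xi-u}{4-u}\,d\mu'(u)=\Phi(\xi)-\Phi(4)=\int\log\frac{\xi-u}{4-u}\,d\mu(u).$$
Differentiating in $\xi$, we see that $\mu'|_\R$ and $\mu$ have the same Stieltjes transform, so they are equal. Both $\mu'$ and $\mu$ have mass one, whence $\mu'=\mu$.
\end{proof}

So far only the reality of the roots has been used. Their rationality enters in part (ii) of the next lemma.

\begin{lm}\label{L:val}
\begin{enumerate}
\item[(i)] If $x/m\to\xi\in\R$, then $\limsup\frac1m\log|R(x)|\le\Phi(\xi)$.
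\item[(ii)] Let $I$ be a compact interval of positive length. There are even integers $n\in mI$ with
$$\log|R(n)|\ge m\min_I\Phi-o(m)-O_I(\log r).$$
\end{enumerate}
\end{lm}
\begin{proof}
Take $n_0$ odd with $n_0/m\to4$. For $0<\epsilon<1$ put
$$\Phi_{m,\epsilon}(\xi):=\frac1m\log R(n_0)+\int\log\frac{\max(|\xi-u|,\epsilon)}{n_0/m-u}\,d\mu_m(u).$$
By Lemmas \ref{L:size} and \ref{L:mu}, this converges locally uniformly to a function $\Phi_\epsilon$, which decreases to $\Phi$ as $\epsilon\to0$. Moreover
\begin{equation}\label{E:loss}
\log|R(x)|=m\,\Phi_{m,\epsilon}(x/m)-\sum_\rho\log^+\frac{\epsilon m}{|x-\rho|}.
\end{equation}
This proves (i).

In types $B$ and $D$ every proper parabolic subgroup has even index. So \eqref{E:L1} gives $|W|L_S\equiv\prod_{e\in E(\Delta)}(X+e)$ modulo $2$. At most one exponent is even, so at most one even integer is a root of $R$. We average \eqref{E:loss} over the other even integers $n\in mI$.

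Let $q_\rho$ be the denominator of $\rho$. By Gauss's lemma, $\prod q_\rho\le|\CC_S|\le(2r)^m$. Fix $\rho$. The even integer nearest to $\rho$ is either excluded or at distance at least $1/q_\rho$. The following ones are at distances at least $1,2,3,\dots$. Hence
$$\sum_n\log^+\frac{\epsilon m}{|n-\rho|}\le\log(mq_\rho)+\epsilon m.$$
Summing over $\rho$, we find that the last term of \eqref{E:loss} has average $O_I(\epsilon m+\log r)$. Since $\epsilon$ is arbitrary, (ii) follows.
\end{proof}

\subsection{Proof of Theorem \ref{T:main}}
There are two cases. In the first, $R$ is too small at some positive even integers. In the second, it is too large at a negative one.

\smallskip
\emph{Case 1: $\bar b:=\max\bar b_i>0$.} Let $\iv{s+1,s+b}$ be a longest run of $S$. Fix $0<\epsilon<\bar b/4$, put $I=[\bar b-2\epsilon,\bar b-\epsilon]$, and let $n=2i\in mI$. For large $m$ we have $n\le b-2$, so Lemma \ref{L:flip} applies.

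Let $t\in\iv{1,s}-S$. Every run of $S$ meeting $\iv{1,t-1}$ is contained in it. Counting as in Lemma \ref{L:size}, we get $0\le F_t(n)\le F_t(b)\le bM(b)$. Next, for $j\ge r-s-1\ge r-m+b-1$,
$$|g_j(-2i)|=\Big|\binom{i-1/2}{j}\Big|\le\binom ji^{-1}\le\Big(\frac ij\Big)^i\le\Big(\frac m{2r}\Big)^i.$$
Thus $|\gamma_{r-t}(-n)|\le3(m/2r)^i$ for $0\le t\le s$. Also $g_h(n)\ge1$ and $i\ge\bar bm/4$. Lemma \ref{L:flip} and \eqref{E:Stir} now give
$$\log|R(n)|\le m\,\Phi(\bar b)+o(m)-\frac{\bar bm}4\log\frac{2r}m$$
for all even $n\in mI$. Compare this with Lemma \ref{L:val} (ii), noting that $\log r=o(m\log(2r/m))$. We obtain $\Phi(\bar b)-\min_I\Phi\ge\frac{\bar b}4\log2$. For small $\epsilon$ this contradicts the continuity of $\Phi$.

\smallskip
\emph{Case 2: all $\bar b_i$ vanish.} We are then in situation (a). Consider the first run of $\iv{1,m}-S$ with $\bar a_i>0$, and let $s+1$ be its first node. Then $s=o(m)$. Fix $0<\epsilon<\bar a_i/2$, and put $S'=S\cap\iv{1,s}$. By \eqref{E:v} and \eqref{E:van},
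$$L_S(-n)=L_{S'}(-n)\qquad\text{for all integers }1\le n\le\epsilon m.$$
Write $L_{S'}=g_{r-s-1}R_1$. Then $\deg R_1=s+1$, and $R_1(0)=\gamma_r(0)/g_{r-s-1}(0)\ge2^{-s-1}$.

Choose $s+2$ even integers in $[\epsilon m/2,\epsilon m]$, in arithmetic progression with step at least $\epsilon m/(4s+4)$. Express $R_1(0)$ by Lagrange interpolation at their negatives. The absolute values of the coefficients sum to at most $(8s+8)^{s+1}/(s+1)!=\exp(O(s+1))$. So one of these integers $n$ satisfies $\log|R_1(-n)|\ge-o(m)$. Passing to a subsequence, assume $n/m\to\xi\in[\epsilon/2,\epsilon]$.

With $u=(n+1)/2\in\frac12+\Z$, we have
$$|R(-n)|=|R_1(-n)|\prod_{j=h+1}^{h+m-s}\Big|1-\frac uj\Big|.$$
The factors with $j<2u$ have product at least $\prod_{1\le j<2u}|j-u|/(2u)\ge\exp(-O(u))$. The other factors increase with $j$ and number at most $m$. So their product is at least $\prod_{2u\le j<2u+m}(1-u/j)\ge\exp(-u\log(m/u)-O(u))$. By Lemma \ref{L:val} (i),
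$$\Phi(-\xi)\ge-\frac\xi2\log\frac1\xi-O(\xi).$$
On the other hand, $\int_0^c\log|1-\xi/x|\,dx=-\xi\log(1/\xi)+O_c(\xi)$ for each $c>0$. Since some $\bar a_i$ is positive, this gives
$$\Phi(-\xi)\le-\xi\log\frac1\xi+O(\xi).$$
The implied constants do not depend on $\epsilon$, so the two bounds contradict each other for small $\epsilon$. This proves Theorem \ref{T:main}. Together with Theorem \ref{T:split} (i), it gives Theorem \ref{T:main0}. \qed

\section{Arbitrary subsets of $\Delta$}

\subsection{Splitting is rare}
The next result makes no assumption on $S$.

\begin{thm}\label{T:rare}
Put $H:=\sum_{e\in E(\Delta)}1/e$. If all roots of $\PP_{G,S}$ are real, then
$$|\CC_S|\le\Big(\frac{8H}r\Big)^{r/2}\prod_{e\in E(\Delta)}e.$$
In each classical type, at most $2^{r/2+o(r)}$ sets $S$ satisfy this inequality.
\end{thm}
\begin{proof}
By Lemma \ref{L:pos}, the roots satisfy $|\rho|\ge1$ and
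$$\prod_\rho\Big(1-\frac1{4\rho^2}\Big)=\frac{L_S(1/2)L_S(-1/2)}{L_S(0)^2}\ge\prod_e\Big(1-\frac1{2e}\Big)^2\ge\exp(-2H).$$
So $\sum\rho^{-2}\le8H$. Since $|\CC_S|\prod|\rho|=\prod e$, the first claim follows from the inequality of arithmetic and geometric means. In the classical types the bound is $r^{r/2+o(r)}$.

Let $l_i$ be the lengths of the runs of $S$ and of $S^*$. The simple roots are linearly independent, so $|\CC_S|$ is at least the number of orderings of $y_1,\dots,y_{r-1}$ which give $\alpha_1,\dots,\alpha_{r-2}$ the signs prescribed by $S$. Take these coordinates independent and uniform in $[0,1]$. Fill the runs as in Lemma \ref{L:size}, using the two outer thirds for the extreme values and the middle third for the rest. This shows
$$|\CC_S|\ge\frac{(r-1)!}{3^r\prod l_i!}.$$
Hence $\sum l_i\log l_i\ge(\frac12-o(1))\,r\log r$. So the runs of length at least $\log r$ cover at least $(\frac12-o(1))r$ nodes. There are at most $r/\log r$ such runs, and thus $2^{o(r)}$ ways to specify them. The other nodes allow at most $2^{r/2+o(r)}$ choices.
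\end{proof}

\subsection{A speculation}\label{SS:spec}
The results above suggest the following replacement for the speculation of \cite{GQ}. We have not proved it.

\begin{specu}
In types $B_r,C_r,D_r$ and for all large $r$, the polynomial $\PP_{G,S}$ splits over $\Q$ if and only if $S$ or $S^*$ lies in $\PD_\natural$.
\end{specu}

By Theorem \ref{T:main}, the number of components must tend to infinity along any infinite sequence of counterexamples. By Theorem \ref{T:rare}, such a sequence also has $|\CC_S|\le|W|^{1/2+o(1)}$. In type $A$, a complete answer to (Q0) has to include the solutions of the Diophantine condition in Theorem \ref{T:split} (ii).

\end{document}
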